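\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}

\begin{document}
\title{Weierstrass semigroups with a fixed number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $e\ge 4$ and order the numerical semigroups of embedding dimension $e$ by their largest minimal generator. We prove that a positive proportion of them are not Weierstrass semigroups, and that a positive proportion are. Both statements hold in every characteristic. The first rests on an obstruction that involves only two relations of small degree among the generators.
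\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field, $C$ a smooth projective curve over $K$, and $P$ a point of $C$. The pole orders at $P$ of the functions regular on $C\setminus\{P\}$ form a numerical semigroup, that is, a submonoid of $\NN$ with finite complement. A semigroup that arises in this way is called \emph{Weierstrass} over $K$. Hurwitz \cite{Hu} asked which numerical semigroups are Weierstrass. Buchweitz \cite{Bu} found the first one that is not, and further examples come from coverings of curves, see Torres \cite{To}.

Since both answers occur, one wants to know which is typical. Kaplan and Ye \cite{KY} studied this for semigroups ordered by genus. They showed that the semigroups excluded by the criterion of Buchweitz have density zero, and so do those realized by Eisenbud and Harris \cite{EH}.

Here we fix instead the \emph{embedding dimension} $e$, the number of minimal generators, and we consider all semigroups whose minimal generators are at most $N$. This is the setting in which the statistics of Frobenius numbers are studied, see \cite{Ar} and \cite{Ma}. In characteristic zero every semigroup with $e\le 3$ is Weierstrass, because determinantal space curves can be smoothed, see \cite{Sc} and \cite{Pi}. For $e=4$, Komeda \cite{Ko1} realized large families, whereas Eisenbud and Schreyer \cite{ES} showed that certain semigroups, among them $\langle 6,9,13,16\rangle$, are not Weierstrass.

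The problem is then whether, for a given $e\ge4$, almost all semigroups are Weierstrass, or almost none are. We know of no earlier result that decides this for any $e\ge 4$. Our main result, Theorem~\ref{thm:density}, shows that neither is the case: \emph{for every $e\ge4$, the Weierstrass semigroups and the non-Weierstrass semigroups both have positive lower density among the semigroups of embedding dimension $e$.} This remains true if the vector of generators is confined to an arbitrary nonempty open cone.

\medskip

We fix some notation. Let $H$ be minimally generated by $a_1,\dots,a_e$, listed in any order, and grade $S=K[x_1,\dots,x_e]$ by $\deg x_i=a_i$. The \emph{lattice of relations} of $H$ is
$$
\Lambda_H=\Big\{\lambda\in\ZZ^e:\ \sum_i a_i\lambda_i=0\Big\}.
$$
We write $\lambda=\lambda^+-\lambda^-$, where $\lambda^+,\lambda^-\in\NN^e$ have disjoint supports. For $\lambda\in\Lambda_H$ we put
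$$
g_\lambda=x^{\lambda^+}-x^{\lambda^-},\qquad \deg\lambda=\deg x^{\lambda^+}=\tfrac12\sum_i a_i|\lambda_i| .
$$
Then $K[H]=S/I_H$, where $I_H$ is generated by the binomials $g_\lambda$. As in Pinkham's work \cite{Pi}, we view a curve with Weierstrass semigroup $H$ as a graded deformation of $K[H]$.

\medskip

In Section~\ref{sec:obstruction} we prove that $H$ is not Weierstrass if its relations of small degree are generated by two vectors with a certain sign pattern, see Theorem~\ref{thm:obstruction}. The idea that degrees force part of a free resolution to survive in every graded deformation is due to Eisenbud and Schreyer \cite{ES}, whose work is the closest to ours. The complex that we deform was introduced by Peeva and Sturmfels \cite{PS}. We use it to construct a regular function on the curve that cannot exist. The argument needs nothing about the rest of the resolution of $K[H]$. It therefore applies in every embedding dimension, and its hypothesis can be guaranteed by strict inequalities on a basis of $\Lambda_H$.

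In Section~\ref{sec:laplace} we show that $H$ is Weierstrass if $\Lambda_H$ is spanned by the rows of a Laplacian matrix with large entries. Here we follow the method of Komeda \cite{Ko1}, which obtains the curve from a normal toric variety. In Section~\ref{sec:count} we count the semigroups of both kinds by counting bases of their lattices.

\section{An obstruction coming from two relations}
\label{sec:obstruction}

In this section we give a sufficient condition for a semigroup not to be Weierstrass.

The two coordinate axes and the two diagonals cut the plane into eight open sectors, which we call \emph{octants}. We say that a pair of vectors $u,v\in\RR^e$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] each of the four open quadrants contains one of the points $(u_i,v_i)$, and
\item[(ii)] no two of the points $(u_i,v_i)$ lie in opposite octants.
\end{enumerate}
By (i), the vectors $u$ and $v$ are then linearly independent.

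Let $u,v\in\Lambda_H$ be admissible. We define $A_1,A_2,A_3,A_4$ to be the products $\prod x_i^{\min(|u_i|,|v_i|)}$, taken over those $i$ for which $(u_i,v_i)$ has signs $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$, respectively. These are nonconstant monomials in disjoint sets of variables. We set
$$
D=\deg u+\deg v-\min_i\deg A_i .
$$

\begin{Theorem}
\label{thm:obstruction}
Let $u,v\in\Lambda_H$ be admissible. Assume that every $\lambda\in\Lambda_H$ with $\deg\lambda<D$ belongs to $\ZZ u+\ZZ v$. Then $H$ is not Weierstrass over any algebraically closed field.
\end{Theorem}

For the proof we need two lemmas on the ideal $J=(g_1,g_2,g_3,g_4)\subseteq I_H$, where
$$
g_1=g_u,\qquad g_2=g_v,\qquad g_3=g_{u+v},\qquad g_4=g_{u-v}.
$$
Both come from the theory of codimension two lattice ideals in \cite{PS}. We include direct proofs.

\begin{Lemma}
\label{lem:generate}
If $\lambda\in\ZZ u+\ZZ v$, then $g_\lambda\in J$.
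\end{Lemma}

\begin{proof}
We can write $\lambda=i\mu+j\nu$ with $i,j\in\NN$, where $\mu,\nu$ are consecutive members of the cyclic sequence
$$
u,\ u+v,\ v,\ v-u,\ -u,\ -u-v,\ -v,\ u-v .
$$
The condition $\mu_l>0>\nu_l$ says that $(u_l,v_l)$ lies in a certain octant, and the condition $\mu_l<0<\nu_l$ says that it lies in the opposite one. By (ii), after interchanging $\mu$ and $\nu$ if necessary, no index $l$ satisfies $\mu_l>0>\nu_l$.

Now walk from $\lambda^+$ to $\lambda^-$ by subtracting $\mu$ exactly $i$ times and then $\nu$ exactly $j$ times. Along this walk no coordinate first decreases and then increases. Hence the walk stays in $\NN^e$. The difference of the monomials at the two ends of a step is a multiple of $g_\mu$ or of $g_\nu$, and $g_\lambda$ is the sum of these differences.
\end{proof}

Define monomials $U,U',V,V'$ by
$$
x^{u^+}=UA_1A_3,\quad x^{u^-}=U'A_2A_4,\quad x^{v^+}=VA_1A_4,\quad x^{v^-}=V'A_2A_3 .
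$$
No variable divides both $UU'$ and $VV'$. It follows that
$$
g_3=UVA_1^2-U'V'A_2^2,\qquad g_4=UV'A_3^2-U'VA_4^2 .
$$

\begin{Lemma}
\label{lem:resolution}
The ring $S/J$ has the graded free resolution
$$
F:\quad 0\to S\xrightarrow{\ \varphi_3\ }S^4\xrightarrow{\ \varphi_2\ }S^4\xrightarrow{\ \varphi_1\ }S,
$$
where $\varphi_1=(g_1,g_2,g_3,g_4)$ and
$$
\varphi_2=\begin{pmatrix}
VA_1&V'A_2&V'A_3&VA_4\\
U'A_2&UA_1&-U'A_4&-UA_3\\
-A_3&-A_4&0&0\\
0&0&-A_1&-A_2
\end{pmatrix},\qquad
\varphi_3=\begin{pmatrix}A_4\\-A_3\\A_2\\-A_1\end{pmatrix}.
$$
The generator of $F_3$ has degree $\deg u+\deg v$, and the generators of $F_2$ have the degrees $\deg u+\deg v-\deg A_i\le D$.
\end{Lemma}

\begin{proof}
Multiplying out gives $\varphi_1\varphi_2=0$ and $\varphi_2\varphi_3=0$, and the degrees can be read off from the first row of $\varphi_2$. By the Buchsbaum--Eisenbud acyclicity criterion \cite[Section 1.4]{BH}, it remains to check that the entries of $\varphi_3$ generate an ideal of height at least $3$, and the $3$-minors of $\varphi_2$ an ideal of height at least $2$.

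The entries of $\varphi_3$ form a regular sequence. Up to sign, the $3$-minors of $\varphi_2$ include the products $A_ig_j$ with $i,j\in\{1,2\}$. The monomials $A_1,A_2$ are coprime. So are $g_1,g_2$, since no variable divides them and their common zeros in the torus have codimension two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
By Lemma~\ref{lem:generate} and the hypothesis, $I_H$ and $J$ agree in degrees less than $D$. Suppose that $H$ is the Weierstrass semigroup of $(C,P)$. Let $\Gamma$ be the ring of regular functions on $C\setminus\{P\}$, and let $\Gamma_n$ be the space of those with pole order at most $n$. Choose $z_i\in\Gamma$ of pole order $a_i$, with leading coefficient $1$ in a fixed local parameter at $P$.

Put $T=S[\tau]$ with $\deg\tau=1$. The substitution $x_i\mapsto z_i\tau^{a_i}$ maps $T$ onto the domain $\bigoplus_{n\ge 0}\Gamma_n\tau^n$, whose quotient by $\tau$ is $K[H]$. Its kernel $\pp$ is a homogeneous prime ideal which does not contain $\tau$, and whose image in $S=T/(\tau)$ is $I_H$.

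\smallskip
\emph{Step 1: the resolution $F$ lifts to $T$.} Lift the $g_i$ to homogeneous elements $G_i\in\pp$. Put $\Phi_1=(G_1,\dots,G_4)$, and let $\widetilde J$ be the ideal generated by the $G_i$. We have
\begin{equation}
\label{eq:low}
\pp_n=\widetilde J_n\qquad\text{for } n<D .
\end{equation}
Indeed, an element of $\pp_n$ is congruent modulo $\widetilde J$ to $\tau h$ for some $h\in\pp_{n-1}$, and we conclude by induction on $n$.

Each entry of $\Phi_1\varphi_2$ has the form $\tau h$, with $h\in\pp$ of degree less than $D$. By \eqref{eq:low} we can correct $\varphi_2$ by multiples of $\tau$ to get a homogeneous matrix $\Phi_2$ with $\Phi_1\Phi_2=0$. The exactness of $F$ and induction on the degree show that $\ker\Phi_1=\operatorname{im}\Phi_2$. Now $\Phi_2\varphi_3=\tau w$ with $w\in\ker\Phi_1$, say $w=\Phi_2w'$, and we set $\Phi_3=\varphi_3-\tau w'$.

We obtain a graded complex $\widetilde F$ of free $T$-modules with $\widetilde F/\tau\widetilde F=F$. By Nakayama's lemma it is a resolution of $T/\widetilde J$. Up to sign and order, the entries of $\Phi_3$ are homogeneous elements $b_1,\dots,b_4$ with $b_i\equiv A_i$ modulo $\tau$. They form a regular sequence. None of them lies in $\pp$, because $I_H$ contains no monomial.

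\smallskip
\emph{Step 2: comparison with a Koszul complex.} Let $(\mathcal K,\partial)$ be the Koszul complex on $b_1,\dots,b_4$. We identify $\partial_4\colon\mathcal K_4\to\mathcal K_3$ with $\Phi_3\colon\widetilde F_3\to\widetilde F_2$. This identification raises degrees by
$$
f=\deg u+\deg v-\sum_{i=1}^4\deg A_i .
$$
The dual complex $\mathcal K^*$ is exact at $\mathcal K_3^*$ and at $\mathcal K_2^*$. Hence the identification extends to a homogeneous map of complexes
$$
\psi_i\colon\mathcal K_{i+1}\to\widetilde F_i\qquad(0\le i\le 3),
$$
with $\psi_3$ and $\psi_2$ bijective. Write $\psi_0=(c_1,\dots,c_4)$. Then $\deg c_i=f+\deg A_i<D$. The equation $\psi_0\partial_2=\Phi_1\psi_1$ gives
\begin{equation}
\label{eq:minors}
b_ic_j-b_jc_i\in\widetilde J\qquad\text{for all } i,j .
\end{equation}

We claim that
\begin{equation}
\label{eq:claim}
\text{there is no $h\in T$ such that $c_i-b_ih\in\widetilde J$ for all $i$.}
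\end{equation}
Otherwise we replace $\psi_0$ by $\psi_0-h\partial_1$. The result is still a map of complexes, and it induces the zero map $\mathcal K_1\to T/\widetilde J$. Since $\widetilde F$ is a resolution, this map of complexes is null-homotopic. As $\widetilde F_4=0$, the isomorphism $\psi_3$ then factors through $\partial_4$. This is impossible, because the entries of $\partial_4$ have positive degree.

\smallskip
\emph{Step 3: the function $c_1/b_1$ is regular on $C\setminus\{P\}$.} Let $\qq\subseteq\pp$ be a minimal prime of $\widetilde J$. Since $b_1\notin\qq$, the map $\Phi_3$ splits after localizing at $\qq$. So the module $(T/\widetilde J)_\qq$, which has finite length, has projective dimension at most $2$. By the Auslander--Buchsbaum formula, $\qq$ has height at most $2$.

Thus the domain $O=T/\qq$ has dimension at least $e-1$, while $T/(b_1,\dots,b_4)$ has dimension $e-3$. Consequently the $b_i$ generate an ideal of height at least $2$ in the normalization of $O$. By \eqref{eq:minors}, the element $\theta=c_1/b_1$ of $O[1/b_1]$ satisfies $b_i\theta=c_i$ for all $i$. It therefore belongs to every localization of the normalization at a prime of height one. Hence $\theta$ is integral over $O$.

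The substitution $x_i\mapsto z_i$, $\tau\mapsto 1$ maps $O$ to $\Gamma$, and it does not kill $b_1$. It sends $\theta$ to a rational function $\bar\theta$ on $C$ that is integral over $\Gamma$. Since $C$ is smooth, $\bar\theta\in\Gamma$.

\smallskip
\emph{Step 4: conclusion.} The image of $b_1$ in $\Gamma$ has pole order exactly $\deg A_1$, and the image of $c_1$ has pole order at most $f+\deg A_1$. Hence $\bar\theta\in\Gamma_f$, and $\bar\theta$ is the image of some $h\in T_f$. The homogeneous elements $c_i-b_ih$ then lie in $\pp$. Their degrees are less than $D$, so they lie in $\widetilde J$ by \eqref{eq:low}. This contradicts \eqref{eq:claim}.
\end{proof}

The obstruction depends only on an initial segment of the semigroup.

\begin{Corollary}
\label{cor:segment}
Let $H$, $u$, $v$ be as in Theorem~\ref{thm:obstruction}. Then no numerical semigroup $H'$ with $H'\cap[0,D)=H\cap[0,D)$ is Weierstrass.
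\end{Corollary}

\begin{proof}
The two semigroups have the same minimal generators below $D$, and hence the same relations of degree less than $D$. These include $u$ and $v$, so the theorem applies to $H'$.
\end{proof}

\begin{Example}
\label{ex:six}
Let $H=\langle 6,9,p,p+3\rangle$, where $p\ge16$ is not divisible by $3$. The relations
$$
u=(-2,1,-1,1),\qquad v=(-1,1,1,-1)
$$
are admissible. They have degrees $p+12$ and $p+9$, and $D=2p+15$. For every relation $\lambda$, the sum $\lambda_3+\lambda_4$ is divisible by $3$. If this sum is zero, then $\lambda\in\ZZ u+\ZZ v$. If it is not, then $\deg\lambda\ge3p\ge D$. Hence $H$ is not Weierstrass.

The case $p=13$ is the example from \cite{ES} mentioned in the introduction. It has a relation of degree $39<41=D$ outside $\ZZ u+\ZZ v$. So Theorem~\ref{thm:obstruction} does not contain the result of that paper.
\end{Example}

\begin{Remark}
The hypothesis on the relations of small degree cannot be omitted. For odd $p\ge5$, the vectors $u,v$ of Example~\ref{ex:six} are also relations of $\langle4,6,p,p+2\rangle$. This semigroup is Weierstrass in characteristic zero, as is every semigroup of multiplicity four \cite{Ko2}.
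\end{Remark}

\section{Semigroups defined by Laplacian matrices}
\label{sec:laplace}

We now turn to a sufficient condition for being Weierstrass. By a \emph{Laplacian matrix} we mean a real $e\times e$ matrix whose entries off the diagonal are negative and whose rows add up to the zero vector. The lattice ideals of such matrices are studied in \cite{OPV}.

\begin{Theorem}
\label{thm:laplace}
Assume that $\Lambda_H$ is generated by the rows of a Laplacian matrix $(L_{ij})$, and put $m_{ij}=-L_{ji}$ for $i\ne j$. If $m_{ij}a_i>\max_l a_l$ for all $i\ne j$, then $H$ is Weierstrass over every algebraically closed field.
\end{Theorem}

We will obtain $K[H]$ from a unimodular Lawrence variety in the sense of \cite{BPS}. Let $E=e(e-1)$, and index the coordinates of $\ZZ^E$ by the ordered pairs $(i,j)$ with $i\neq j$. Consider the lattice
$$
\Lambda'=\{(k_i-k_j)_{i\ne j}:\ k\in\ZZ^e\}\subset\ZZ^E,
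$$
which has rank $e-1$. Let $I'\subset K[y_{ij}]$ be the ideal generated by the binomials $y^{w^+}-y^{w^-}$ with $w\in\Lambda'$, and put $B=K[y_{ij}]/I'$.

\begin{Lemma}
\label{lem:toric}
The ring $B$ is a normal Cohen--Macaulay domain of dimension $E-e+1$. Under the hypotheses of Theorem~\ref{thm:laplace}, the $E$ elements $y_{ij}-x_i^{m_{ij}}$ form a regular sequence in $B[x_1,\dots,x_e]$, and the quotient by them is $K[H]$.
\end{Lemma}

\begin{proof}
The group $\ZZ^E/\Lambda'$ is torsion-free, and $B$ is the semigroup ring of the image of $\NN^E$ in it. Suppose that a positive multiple of the class of $w\in\ZZ^E$ lies in this image. Then there are rational numbers $k_i$ with $w_{ij}+k_i-k_j\ge0$ for all $i\ne j$. These inequalities remain true when each $k_i$ is replaced by $\lfloor k_i\rfloor$. So the class of $w$ lies in the image, and $B$ is normal. By Hochster's theorem \cite[Theorem 6.3.5]{BH}, it is Cohen--Macaulay.

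The substitution $y_{ij}\mapsto x_i^{m_{ij}}$ takes the exponent vector $(k_i-k_j)$ to the linear combination of the rows of $(L_{ij})$ with coefficients $k_1,\dots,k_e$. It thus maps $\Lambda'$ onto $\Lambda_H$. Hence $B$ is graded by $\deg y_{ij}=m_{ij}a_i$. Moreover, the image $\mathfrak a\subset S$ of $I'$ is contained in $I_H$, and it agrees with $I_H$ after all the $x_i$ are inverted.

For a nonempty proper subset $Z$ of $\{1,\dots,e\}$, the ideal $I'$ contains the binomial
$$
\prod_{i\in Z,\ j\notin Z}y_{ij}\ -\prod_{i\notin Z,\ j\in Z}y_{ij}.
$$
Its image in $S$ does not vanish at a point whose zero coordinates are exactly those indexed by $Z$. So the origin is the only zero of $\mathfrak a$ outside the torus, and $\dim S/\mathfrak a=1$.

The graded ring $B[x_1,\dots,x_e]$ is Cohen--Macaulay of dimension $E+1$. Therefore the elements $y_{ij}-x_i^{m_{ij}}$ form a regular sequence, and $S/\mathfrak a$ is Cohen--Macaulay. In particular $\mathfrak a$ has no embedded component, so $\mathfrak a=I_H$.
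\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Let $X=\operatorname{Spec}B\subset\mathbb A^E$. For an affine linear map $\ell=(\ell_{ij})\colon\mathbb A^e\to\mathbb A^E$, we define
$$
\pi_\ell\colon\mathbb A^e\to\mathbb A^E,\qquad \pi_\ell(x)=\big(x_i^{m_{ij}}+\ell_{ij}(x)\big)_{i\neq j} .
$$
We first show that the scheme $\pi_\ell^{-1}(X)$ is smooth for general $\ell$.

Fix a point $x\in\mathbb A^e$. As $\ell$ varies, the value and the differential of $\pi_\ell$ at $x$ can be prescribed freely. Since $X$ is normal of codimension $e-1$, the maps $\ell$ for which $\pi_\ell(x)$ is a singular point of $X$ form a set of codimension at least $e+1$. The same bound holds for those $\ell$ for which $\pi_\ell(x)$ is a smooth point of $X$ and the differential does not map onto the normal space of $X$. Indeed, the non-surjective linear maps $K^e\to K^{e-1}$ have codimension two. As $x$ ranges over a space of dimension $e$, a general $\ell$ avoids both conditions at every point. Fix such an $\ell$.

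The coordinate ring of $\pi_\ell^{-1}(X)$ is
$$
\Gamma=B[x_1,\dots,x_e]\big/\big(y_{ij}-x_i^{m_{ij}}-\ell_{ij}(x)\big).
$$
Since $m_{ij}a_i>\max_l a_l$, the top degree forms of these equations are the elements $y_{ij}-x_i^{m_{ij}}$. They form a regular sequence by Lemma~\ref{lem:toric}. Hence the associated graded ring of $\Gamma$ for the degree filtration is $K[H]$.

It follows that $\Gamma$ is a smooth domain of dimension one, and that the negative of the degree is a valuation with value group $\ZZ$. So the degree is the pole order at a point $P$ of the smooth projective model $C$ of $\Gamma$, and $P\notin\operatorname{Spec}\Gamma$. If $\operatorname{Spec}\Gamma$ missed a second point of $C$, then $\Gamma$ would contain a nonconstant function regular at $P$. But the elements of degree at most $0$ are constant. Thus $\operatorname{Spec}\Gamma=C\setminus\{P\}$, and the Weierstrass semigroup of $P$ is $H$.
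\end{proof}

\section{The two kinds of semigroups have positive density}
\label{sec:count}

There are at most $N^e$ semigroups of embedding dimension $e$ with all minimal generators at most $N$. The statement in the introduction is therefore contained in the following theorem.

\begin{Theorem}
\label{thm:density}
Let $e\ge4$, and let $\Omega\subseteq\RR_{>0}^e$ be a nonempty open cone. Consider the numerical semigroups of embedding dimension $e$ whose minimal generators are at most $N$ and, suitably ordered, form a vector in $\Omega$. There is a constant $c>0$ such that for all large $N$:
\begin{enumerate}
\item[{\rm (a)}] at least $cN^e$ of them are not Weierstrass over any algebraically closed field;
\item[{\rm (b)}] at least $cN^e$ of them are Weierstrass over every algebraically closed field.
\end{enumerate}
\end{Theorem}

We use the following form of Ekedahl's sieve, see \cite{Ek} and \cite{Po}. Let two integer polynomials in $n$ variables be coprime over $\mathbb Q$. Then the upper density of the points of $\ZZ^n$ at which both values are divisible by a common prime greater than $p_0$ tends to $0$ as $p_0\to\infty$.

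\begin{Lemma}
\label{lem:count}
Let $M_0$ be a real $(e-1)\times e$ matrix whose kernel is spanned by a vector in $\Omega$, and let $\mathcal B$ be a sufficiently small closed cube centred at $M_0$. There are positive constants $c_0,c_1,c_2$ with the following property. For all large $t$, at least $c_0t^{e(e-1)}$ vectors $a\in\Omega\cap\NN^e$ satisfy:
\begin{enumerate}
\item[{\rm (a)}] $c_1t^{e-1}\le a_i\le c_2t^{e-1}$ for all $i$;
\item[{\rm (b)}] $a_1,\dots,a_e$ minimally generate a numerical semigroup $H$;
\item[{\rm (c)}] the rows of some matrix in $t\mathcal B$ form a basis of $\Lambda_H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a matrix $M$ near $M_0$, let $a(M)$ be the vector of the absolute values of its maximal minors, the $i$th entry coming from the deletion of the $i$th column. It spans the kernel of $M$. If $\mathcal B$ is small, there are positive constants $c_1,c_2,c_3$ such that for all $M\in\mathcal B$:
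\begin{itemize}
\item the vector $a(M)$ lies in $\Omega$ and has entries in $[c_1,c_2]$;
\item every nonzero integer combination of the rows of $M$ has an entry of absolute value at least $c_3$;
\item if $\gamma\in\mathrm{GL}_{e-1}(\ZZ)$ and $\gamma M\in\mathcal B$, then $\gamma$ is the identity.
\end{itemize}
The last assertion holds because such a $\gamma$ is close to the identity and has integer entries.

The number of integer matrices in $t\mathcal B$ is asymptotic to a positive constant times $t^{e(e-1)}$. The proportion of $(e-1)\times e$ matrices over $\mathbb F_p$ that have full rank is $\prod_{k=2}^e(1-p^{-k})$. Apply the Chinese remainder theorem to the small primes, and Ekedahl's sieve, for two of the maximal minors, to the large ones. We find that the proportion of integer matrices in $t\mathcal B$ whose maximal minors have greatest common divisor $1$ tends to $\prod_{k=2}^e\zeta(k)^{-1}>0$.

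Let $M$ be such a matrix and put $a=a(M)$. Then (a) holds, the $a_i$ generate a numerical semigroup $H$, and the rows of $M$ are a basis of the lattice of integer vectors orthogonal to $a$. Every nonzero vector of this lattice has degree at least $\frac12c_1c_3t^e$. For large $t$ this exceeds every $a_i$, so the $a_i$ generate $H$ minimally. Finally, two matrices with the same $a$ differ by an element of $\mathrm{GL}_{e-1}(\ZZ)$, and hence are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
In Lemma~\ref{lem:count} we take $t=(N/c_2)^{1/(e-1)}$. A semigroup comes from at most $e!$ vectors $a$, so the lemma yields at least $cN^e$ semigroups with minimal generators at most $N$. It remains to choose $M_0$ in the two cases. Fix $\omega\in\Omega$.

(a) The four points
$$
(2,1),\qquad(-2,1),\qquad(-1,-2),\qquad(1,-2)
$$
lie in four octants, one in each quadrant, and no two of these octants are opposite. Their linear combination with the positive coefficients $2,2,1,1$ is zero. Repeat the first point to obtain a list of $e$ points, which again has a vanishing linear combination with positive coefficients. After multiplying each point by a suitable positive number, we get an admissible pair $u,v\in\RR^e$ orthogonal to $\omega$, with every point $(u_i,v_i)$ inside an octant.

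Extend $u,v$ to a basis $u,v,w_3,\dots,w_{e-1}$ of $\omega^\perp$, and consider the norm $\|\lambda\|=\frac12\sum_i\omega_i|\lambda_i|$. We multiply the $w_j$ by a large constant, so that for all real numbers $k_j$ the distance from $\sum_j k_jw_j$ to the plane $\RR u+\RR v$ is at least
$$
2\,(\|u\|+\|v\|)\max_j|k_j| .
$$
Let $M_0$ be the matrix with rows $u,v,w_3,\dots,w_{e-1}$.

For every matrix near $M_0$, the first two rows are again admissible. The distance estimate also persists, with $1$ in place of the factor $2$, and with the norm defined by the kernel of that matrix. Both properties are invariant under scaling. Hence each semigroup given by Lemma~\ref{lem:count} has admissible relations $u,v$ such that every relation outside $\ZZ u+\ZZ v$ has degree at least $\deg u+\deg v$. This number exceeds $D$, and Theorem~\ref{thm:obstruction} applies.

(b) Start from the matrix with entries $e-1$ on the diagonal and $-1$ elsewhere, and divide its $i$th column by $\omega_i$. The result is a Laplacian matrix whose kernel is spanned by $\omega$. Let $M_0$ consist of its first $e-1$ rows.

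If we append to a matrix near $M_0$ the negative of the sum of its rows, we again get a Laplacian matrix. So for each semigroup given by Lemma~\ref{lem:count}, the lattice $\Lambda_H$ is generated by the rows of a Laplacian matrix. The numbers $m_{ij}$ are at least a positive constant times $t$, whereas the ratios $a_l/a_i$ are at most $c_2/c_1$. For large $t$, Theorem~\ref{thm:laplace} applies.
\end{proof}

Theorem~\ref{thm:density} gives no useful value for the constant $c$, and it does not show that the proportions converge.

\begin{Question}
For fixed $e\ge4$, does the proportion of Weierstrass semigroups have a limit as $N\to\infty$? If so, does this limit tend to $0$ as $e\to\infty$?
\end{Question}

\end{document}
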